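\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assn}[thm]{Assertion}
\newenvironment{main}[1]{\par\medskip\noindent{\bf #1.}\itshape}{\par\medskip}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{A Short Proof and a Correction of the Jin--Fan Criterion for Hyperbolic Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a finite field of even order $q$ and $G$ a finite group.
Jin and Fan stated that the hyperbolicity of a symmetric $FG$-module is detected
by the $F$-special subgroups of $G$, and also by the characteristic polynomials
of the $F$-special elements. As stated, this is false for every such $F$;
over $\mathbb F_2$ there is a counterexample with $|G|=60$.
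We give a short proof of a corrected theorem, for all $F$ and $G$, in which one tests
the elements $g$ of odd order that are conjugate to some $g^{-q^j}$.
It is enough to test their traces.
We then determine exactly the pairs $(F,G)$ for which the original statement is true,
and prove it for all of them.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Let $F$ be a finite field, $G$ a finite group and $V$ an $FG$-module.
One calls $V$ \emph{symmetric} (respectively \emph{symplectic}) when it is equipped with a
non-degenerate $G$-invariant symmetric (respectively alternating) bilinear form.
Such a module is \emph{hyperbolic} when $W=W^\bot$ for some submodule $W$.
Hyperbolic modules arise in the study of monomial characters~\cite{D}
and of self-dual codes~\cite{GN}, and it is useful to recognize them
from small subgroups. The model result is~\cite[Theorem A]{L}.

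\begin{thm}[Loukaki]
If $|F|$ and $|G|$ are odd, then a symplectic $FG$-module is hyperbolic
as soon as its restrictions to all cyclic subgroups are hyperbolic.
\end{thm}

From now on $F$ has characteristic $2$ and $q$ elements.
Jin and Fan~\cite{JF} proposed an analogue for this case, which needs some notation.
For odd $n\geq1$, let $\omega(n)=\nu_2(\ord_n(q))$ be the exponent of $2$ in the order of $q$ modulo $n$.
Let $\pi_i(q)$ be the set of odd primes $p$ with $\omega(p)=i$.
For odd $n\geq3$ and $e\geq1$, put
$$\tilde D_{2^en}=\langle x,y\mid x^n=y^{2^e}=1,\ x^y=x^{-1}\rangle.$$

\begin{defn}[Jin--Fan]\label{special}\rm
The \emph{$F$-special groups} are:

(i) the cyclic groups $C_m$ with $m\geq1$ a $\pi_i(q)$-number and $i\geq1$;

(ii) the groups $\tilde D_{2^en}$;

(iii) the groups $C_m\times\tilde D_{2^en}$ with $m\geq3$ a $\pi_i(q)$-number and $i>\omega(n)$.

\noindent An element $g\in G$ of odd order is \emph{$F$-special} in any of the following cases:

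(a) $g$ is a $\pi_i(q)$-element with $i\geq1$;

(b) $g$ is real, that is, conjugate to $g^{-1}$;

(c) for some involution $\tau\in N_G(\langle g\rangle)/C_G(g)$,
the group $C_{\langle g\rangle}(\tau)$ is a nontrivial $\pi_i(q)$-group with $i>\omega(n)$,
where $n$ is the order of $g^{-1}g^\tau$.
\end{defn}

Their main theorem~\cite[Theorem A]{JF} makes the following assertion.

\begin{assn}[Jin--Fan]\label{JF}
For a symmetric $FG$-module $V$, these conditions are equivalent:

{\rm(JF1)} $V$ is hyperbolic;

{\rm(JF2)} the restriction of $V$ to each $F$-special subgroup is hyperbolic;

{\rm(JF3)} each $F$-special element has a characteristic polynomial on $V$ that is a square in $F[x]$.
\end{assn}

The purpose of this paper is to give a simple proof of this criterion, as far as it is true.
\emph{It cannot be proved as it stands, because it is false.}
The group $C_3\times(C_5\rtimes C_4)$ has a simple symmetric module of dimension $8$
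over $\mathbb F_2$ that satisfies (JF2) and (JF3).
We check this by hand in Theorem~\ref{ex60}, independently of our other results,
and then locate the gap in~\cite{JF}.
The remedy is to test a larger class of elements, which is also easier to define.

\begin{defn}\rm
An element $g\in G$ is \emph{$F$-real} if it has odd order and
is conjugate in $G$ to $g^{-q^j}$ for some $j\geq0$.
A group is \emph{$F$-dihedral} if it has the form $\langle g\rangle\rtimes\langle t\rangle$,
where $g$ has odd order, $t$ is a $2$-element (possibly $1$),
and $g^t=g^{-q^j}$ for some $j\geq0$.
\end{defn}

Here is the corrected theorem. It has no additional hypothesis on $F$, $G$ or $V$,
and it includes a fourth criterion.

\begin{main}{Theorem A}
For a symmetric $FG$-module $V$, the following are equivalent.

{\rm(1)} $V$ is hyperbolic.

{\rm(2)} The restriction of $V$ to each $F$-dihedral subgroup of $G$ is hyperbolic.

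{\rm(3)} Each $F$-real element of $G$ has a characteristic polynomial on $V$ that is a square in $F[x]$.

{\rm(4)} Each $F$-real element of $G$ has trace $0$ on $V$.

If every odd prime divisor of $|G|$ divides $q-1$, then the elements in {\rm(3)} and {\rm(4)}
are just the real elements of odd order.
\end{main}

The last sentence gives the ``in particular'' part of~\cite[Theorem A]{JF} without change.
As in~\cite{JF}, we pass from forms to composition factors.
A module $V$ is \emph{self-dual} if $V\cong V^*=\Hom_F(V,F)$.
A self-dual module is an \emph{even-multiplicity} module if each of its
self-dual composition factors occurs an even number of times.
The corrected form of~\cite[Theorem B]{JF} is as follows.

\begin{main}{Theorem B}
Theorem A remains true when ``symmetric'' is replaced by ``self-dual''
and ``hyperbolic'' by ``an even-multiplicity module''.
\end{main}

The essential implication is (4)$\Rightarrow$(1), which we state separately.

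\begin{main}{Theorem C}
A self-dual $FG$-module on which every $F$-real element has trace $0$
is an even-multiplicity module.
\end{main}

The proof takes one paragraph: the trace function can be written as $f(g)+f(g^{-1})$,
and we expand $f$ in terms of the traces of the simple modules.
This replaces the use in~\cite{JF} of Solomon's induction theorem, Clifford theory
and a fourteen-lemma analysis of a minimal counterexample.
The whole proof of Theorems A and B consists of Section~2,
Lemmas~\ref{real}, \ref{half} and~\ref{em}, and a few lines that put them together.

Our last result recovers Assertion~\ref{JF} wherever it is true.

\begin{main}{Theorem D}
The implications {\rm(JF1)}$\Rightarrow${\rm(JF2)}$\Leftrightarrow${\rm(JF3)} always hold.
Assertion~\ref{JF} holds for all symmetric $FG$-modules if and only if
every $F$-real element of $G$ is $F$-special.
This is the case if $4\nmid\ord_p(q)$ for all odd primes $p$ dividing $|G|$,
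and also if $G$ has no element of order $4$.
\end{main}

The earlier work closest to Theorem C is that of Gow and Murray
(\cite[Section 5]{GM1} and~\cite[Section 2]{GM2}).
Using the orthogonality relations for projective characters, they showed that
the table of real irreducible $2$-Brauer characters on the real $2$-regular classes
is non-singular after reduction to characteristic $2$.
This amounts to Theorem C over a splitting field.
Our argument needs no projective modules and no lifting to characteristic zero,
and it applies to every finite field of characteristic $2$.
Its underlying idea, that of comparing two bases permuted by one involution,
is familiar from Brauer's permutation lemma and the Brauer quotient of a permutation module.
The other known ingredients are credited where they appear.

The paper is arranged as follows. Section 2 contains the proof of Theorem C.
Section 3 collects the properties of $F$-real elements and compares them with $F$-special ones.
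Theorems A, B and D are deduced in Section 4.
The counterexamples are in Section 5, and Section 6 treats self-dual codes and Witt groups.

Modules are finite-dimensional right modules, $V_H$ denotes restriction, and $g^t=t^{-1}gt$.
References to~\cite{JF} are to the arXiv text, and no result of that paper is used in our proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem C}
Let $K$ be an algebraic closure of $F$, and let $G^\circ$ be the set of elements of odd order in $G$.
For a module $V$ over $FG$ or $KG$, let $\chi_V:G^\circ\to K$ be its trace function.
For any $f:G^\circ\to K$, put $f^*(g)=f(g^{-1})$. Looking at eigenvalues, we have
$$\chi_{V^*}=\chi_V^*\qquad\text{and}\qquad\chi_V(g^2)=\chi_V(g)^2.\eqno{(2.1)}$$

We quote two textbook facts; see~\cite[Chapters 9 and 15]{I}, and in particular~\cite[Theorem 9.21]{I}.

\medskip
$\bullet$ (Brauer) The functions $\chi_X$, with $X$ running over the simple $KG$-modules up to isomorphism,
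form a basis of the space of class functions $G^\circ\to K$.

$\bullet$ Extension of scalars gives a bijection from the simple $FG$-modules $S$
to the orbits of the field automorphism $\lambda\mapsto\lambda^q$ on the simple $KG$-modules:
$S\otimes_FK$ is the direct sum of the members of the orbit, each taken once.

\medskip
The \emph{$F$-class} of $g\in G^\circ$ consists of the conjugates of $g,g^q,g^{q^2},\ldots$.
The $F$-classes partition $G^\circ$ and are permuted by inversion.
An $F$-class $C$ satisfies $C=C^{-1}$ exactly when its elements are $F$-real.
The next lemma is a form of the classical Berman--Witt theorem.

\begin{lem}\label{basis}
The functions $\chi_S$, with $S$ running over the simple $FG$-modules up to isomorphism,
form a basis of the space of functions $G^\circ\to K$ that are constant on $F$-classes.
\end{lem}
\begin{proof}
This space is the fixed space of the linear operator $\sigma$ on class functions
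given by $(\sigma f)(g)=f(g^q)$.
By (2.1), $(\sigma\chi_X)(g)=\chi_X(g)^q$.
So $\sigma$ permutes Brauer's basis in the same way as $\lambda\mapsto\lambda^q$
permutes the simple $KG$-modules.
The orbit sums therefore form a basis of the fixed space, and they are the functions $\chi_S$.
\end{proof}

\noindent\emph{Proof of Theorem C.}
Let $V$ be the given module. From each pair $\{C,C^{-1}\}$ of distinct $F$-classes choose one member.
Define $f$ to be equal to $\chi_V$ on the chosen classes and to be $0$ on the rest of $G^\circ$.
Since $\chi_V=\chi_V^*$, and since $\chi_V$ vanishes on the $F$-classes with $C=C^{-1}$, we have
$$\chi_V=f+f^*.$$
By Lemma~\ref{basis}, $f=\sum_Sa_S\chi_S$ with $a_S\in K$.
If $m_S$ is the multiplicity of $S$ as a composition factor of $V$, then
$$\sum_Sm_S\chi_S=\chi_V=\sum_S(a_S+a_{S^*})\chi_S.$$
For $S\cong S^*$, comparing coefficients gives $m_S\cdot1_K=2a_S=0$. So $m_S$ is even.\qed

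%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$F$-real elements}
The first two lemmas of this section supply the easy implications in Theorem B.

\begin{lem}\label{real}
Let $g\in G$ be $F$-real. Then $g^t=g^{-q^j}$ for some $2$-element $t\in G$ and some $j\geq0$.
Thus $g$ is an $F$-real element of the $F$-dihedral subgroup $\langle g,t\rangle$.
If every odd prime divisor of $|G|$ divides $q-1$, then $g$ is real.
\end{lem}
\begin{proof}
Suppose that $g^h=g^{-q^r}$. Then $g^{h^k}=g^{-q^{rk}}$ for every odd $k\geq1$.
For the first statement, let $k$ be the odd part of the order of $h$ and put $t=h^k$.
For the last, let $k$ be the order of $q$ modulo the order of $g$.
This is odd, because $\ord_{p^a}(q)$ is a power of $p$ when $p\mid q-1$.
\end{proof}

\begin{lem}\label{half}
Let $V$ be an even-multiplicity $FG$-module.
Then $V_H$ is an even-multiplicity module for all $H\leq G$,
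and each $F$-real element $g\in G$ has a square characteristic polynomial on $V$.
\end{lem}
\begin{proof}
A simple module and its dual have the same multiplicity in $V$,
and this multiplicity is even when they are isomorphic.
So $V$ has the same composition factors as $\Lambda\oplus\Lambda^*$ for some module $\Lambda$.
A self-dual simple $FH$-module occurs equally often in $\Lambda_H$ and $\Lambda_H^*$,
which gives the first statement.

The eigenvalues of $g$ on $\Lambda$, counted with multiplicity, are permuted by $\lambda\mapsto\lambda^q$.
Hence all elements of the $F$-class of $g$, including $g^{-1}$,
have the same characteristic polynomial $c(x)\in F[x]$ on $\Lambda$.
Then $g$ has characteristic polynomial $c(x)$ on $\Lambda^*$, and $c(x)^2$ on $V$.
\end{proof}

The next lemma is not needed for Theorems A and B.
It shows that Definition~\ref{special} imposes just one extra condition on the element $t$ of Lemma~\ref{real}.
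The arithmetic in its proof is that of~\cite[Lemma 3.5]{JF}.

\begin{lem}\label{compare}
{\rm(1)} An element $g\in G^\circ$ is $F$-special if and only if $g^t=g^{-q^j}$
for some $j\geq0$ and some $2$-element $t\in G$ such that $t^2$ centralizes $g$.

{\rm(2)} Each $F$-special element of $G$ lies in an $F$-special subgroup.
Each element of odd order in an $F$-special group $D$ is $F$-special in $D$.
\end{lem}
\begin{proof}
Let $g$ have odd order, and let $\tau$ be an automorphism of $\langle g\rangle$ with $\tau^2=1$.
Then $\langle g\rangle=C_m\times C_n$ with $\gcd(m,n)=1$,
where $\tau$ centralizes $C_m$ and inverts $C_n$, and $n$ is the order of $g^{-1}g^\tau$.
The equation $g^\tau=g^{-q^j}$ means that
$$q^j\equiv-1\pmod m,\qquad q^j\equiv1\pmod n.\eqno{(3.1)}$$
If $m=1$, then $j=0$ is a solution.
If $m>1$, we claim that there is a solution if and only if $m$ is a $\pi_i(q)$-number with $i>\omega(n)$.

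Let $p^a>1$ be a prime power dividing $m$.
The units modulo $p^a$ form a cyclic group, so $q^j\equiv-1\pmod{p^a}$
if and only if $\ord_{p^a}(q)$ divides $2j$ but not $j$. Also $\omega(p^a)=\omega(p)$.
Thus (3.1) forces $\omega(p)=\nu_2(j)+1>\omega(n)$ for all primes $p\mid m$.
Conversely, under the stated condition $j=\ord_{mn}(q)/2$ is a solution. This proves the claim.

Now let $\tau$ range over the elements of $N_G(\langle g\rangle)/C_G(g)$ with $\tau^2=1$.
Each is induced by a $2$-element $t$, and we take $t=1$ if $\tau=1$.
In the three cases
$$n=1,\qquad m=1<n,\qquad m,n>1,$$
the solvability of (3.1) gives precisely the conditions (a), (b), (c) of Definition~\ref{special}.
This proves (1).
In these cases $\langle g\rangle\rtimes\langle t\rangle$ is $F$-special of type (i), (ii), (iii), respectively.
Every $F$-special group has this form, since $i>\omega(n)$ implies $\gcd(m,n)=1$ in type (iii).
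Its elements of odd order are the powers of $g$, and they inherit the condition in (1).
This proves (2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems A, B and D}

\noindent\emph{Proof of Theorem B.}
Lemma~\ref{half} gives (1)$\Rightarrow$(2).
Applied to the subgroup $\langle g,t\rangle$ of Lemma~\ref{real}, it also gives (2)$\Rightarrow$(3).
A square in $F[x]$ has only terms of even degree, so (3)$\Rightarrow$(4).
Theorem C is (4)$\Rightarrow$(1).
The last sentence follows from Lemma~\ref{real}, as real elements of odd order are $F$-real.\qed

\medskip
The passage to forms is known; see~\cite[Theorem 2.1]{GN}, and~\cite[Lemma 4.16]{JF},
where it is credited to Dade~\cite{D}.
We include a proof along the lines of G\"unther and Nebe's.

\begin{lem}\label{em}
The hyperbolic symmetric $FG$-modules are exactly the symmetric even-multiplicity modules.
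\end{lem}
\begin{proof}
Let $V$ be symmetric and let $W$ be an isotropic submodule, that is, $W\subseteq W^\bot$.
Then $X=W^\bot/W$ is symmetric and $V/W^\bot\cong W^*$.
So $V$ is an even-multiplicity module if and only if $X$ is.
If $V$ is hyperbolic, we can take $X=0$.

Conversely, let $V$ be an even-multiplicity module and take $W$ maximal.
Then $X$ has no nonzero isotropic submodule, so $U\cap U^\bot=0$ for all submodules $U$ of $X$.
Hence $X$ is an orthogonal sum of simple submodules that are non-degenerate, and therefore self-dual.

If $X\neq0$, there must be a module isomorphism $\phi:S\to S'$ between two different summands.
Define $\alpha\in\End_{FG}(S)$ by $(\phi x,\phi y)=(\alpha x,y)$ for $x,y\in S$.
Then $\alpha\neq0$, and $\alpha$ is self-adjoint because the form is symmetric.
As $\End_{FG}(S)$ is a finite division ring of characteristic $2$, the order of $\alpha$ is odd.
So $\alpha=\beta^2$ for some power $\beta$ of $\alpha$, and
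$$(\beta x+\phi x,\,\beta y+\phi y)=(\beta^2x,y)+(\alpha x,y)=0.$$
Thus $\{\beta x+\phi x\mid x\in S\}$ is a nonzero isotropic submodule of $X$, a contradiction.
Therefore $X=0$ and $W=W^\bot$.
\end{proof}

\noindent\emph{Proof of Theorem A.}
Apply Lemma~\ref{em} to $V$ and to its restrictions, and use Theorem B.\qed

\medskip
For Theorem D we need modules with prescribed traces.
Call a subset $Y\subseteq G^\circ$ \emph{rational} if membership of $g$ in $Y$
depends only on the conjugacy class of the subgroup $\langle g\rangle$.

\begin{lem}\label{indicator}
For each rational subset $Y\subseteq G^\circ$, there is a symmetric $FG$-module $V$
such that $\chi_V$ is $1$ on $Y$ and $0$ on $G^\circ\setminus Y$.
\end{lem}
\begin{proof}
By Lemma~\ref{basis}, the indicator function of $Y$ has the form $f=\sum_Sa_S\chi_S$.
Since $f(g^2)=f(g)^2$, equation (2.1) gives
$$\sum_Sa_S\chi_S(g^2)=\sum_Sa_S^2\chi_S(g^2).$$
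Squaring permutes $G^\circ$, so $a_S=a_S^2$, that is, $a_S\in\{0,1\}$.
Since $f=f^*$, we also have $a_S=a_{S^*}$.
Let $V$ be the direct sum of the $S$ with $a_S=1$, so that $\chi_V=f$.

It remains to supply a form. A summand $S\oplus S^*$ with $S\not\cong S^*$ carries the form
$(x+\xi,y+\eta)=\xi(y)+\eta(x)$.
For a self-dual summand $S$ we argue as in Fong's lemma.
Take a nonzero invariant bilinear form $b$ on $S$.
Either $b$ is symmetric, or $b(x,y)+b(y,x)$ is a nonzero invariant symmetric form.
In both cases the symmetric form is non-degenerate, because $S$ is simple.
\end{proof}

\noindent\emph{Proof of Theorem D.}
Let $R$ and $\Sigma$ be the sets of $F$-real and of $F$-special elements of $G$.
By the definition of $R$ and Lemma~\ref{compare}(1), both sets are rational and $\Sigma\subseteq R$.
The implication (JF1)$\Rightarrow$(JF2) is trivial. We claim that
$$\text{(JF2)}\iff\text{(JF3)}\iff\chi_V\text{ vanishes on }\Sigma.\eqno{(4.1)}$$
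By Lemma~\ref{compare}, each $g\in\Sigma$ is an $F$-real element of some $F$-special subgroup.
Theorem A for that subgroup gives (JF2)$\Rightarrow$(JF3),
and (JF3) makes $\chi_V$ vanish on $\Sigma$.
Next, by the same lemma, $D^\circ\subseteq\Sigma$ for each $F$-special subgroup $D$.
So if $\chi_V$ vanishes on $\Sigma$, then $V_D$ is hyperbolic by Theorem A. This proves (4.1).

If $R=\Sigma$, then Assertion~\ref{JF} follows from (4.1) and Theorem A.
If $R\neq\Sigma$, apply Lemma~\ref{indicator} to $Y=R\setminus\Sigma$.
The resulting module satisfies (JF2) and (JF3) by (4.1), and it is not hyperbolic by Theorem A.

Finally, let $g\in R$ and take $t$ as in Lemma~\ref{real}.
If $4\nmid\ord_p(q)$ for all odd primes $p$ dividing $|G|$,
then the automorphism $g\mapsto g^{q^{2j}}$ of $\langle g\rangle$ has odd order.
It is induced by the $2$-element $t^2$, so it is trivial.
If $G$ has no element of order $4$, then $t^2=1$.
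In both cases $g\in\Sigma$ by Lemma~\ref{compare}(1).\qed

\medskip
The same proof, with Theorem B in place of Theorem A,
shows that~\cite[Theorem B]{JF} is true for exactly the same pairs $(F,G)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}
We give two examples. The first refutes Assertion~\ref{JF} directly from the definitions.

\begin{thm}\label{ex60}
Let $F=\mathbb F_2$ and $G=C_3\times(C_5\rtimes C_4)$, with $C_4$ acting faithfully on $C_5$.
There is a symmetric $FG$-module of dimension $8$ that satisfies {\rm(JF2)} and {\rm(JF3)}
but is simple, and hence not hyperbolic.
\end{thm}
\begin{proof}
Write $G=\langle a\rangle\times H$, where $a$ permutes three points cyclically,
and $H=\langle b,t\rangle$ acts on $\mathbb Z/5\mathbb Z$ by $b:z\mapsto z+1$ and $t:z\mapsto2z$.
Let $A\subseteq\mathbb F_2^3$ and $B\subseteq\mathbb F_2^5$ be the submodules of vectors of even weight.
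The standard scalar product is non-degenerate on both, since $3$ and $5$ are odd.
So $V=A\otimes B$, with the product form, is a symmetric $FG$-module of dimension $8$.

The eigenvalues of $a$ on $A$ are the two primitive cube roots of unity,
and those of $b$ on $B$ are the four primitive fifth roots.
Hence the eigenvalues of $g=ab$ on $V$ are the eight primitive $15$th roots of unity.
They form two orbits under squaring:
$$\{\zeta,\zeta^2,\zeta^4,\zeta^8\},\qquad\{\zeta^7,\zeta^{14},\zeta^{13},\zeta^{11}\}.$$
So $V_{\langle g\rangle}=W\oplus W'$, where $W$ and $W'$ are simple and non-isomorphic,
and these are its only nonzero proper submodules.
Since $g^t=ab^2=g^7$, the element $t$ interchanges them. Thus $V$ is simple.

Now $\omega(3)=1$ and $\omega(5)=2$.
An element of order $15$ therefore fails (a) of Definition~\ref{special},
and it fails (b) because $a$ is central.
The only involution of $G/C_G(g)\cong C_4$ centralizes $a$ and inverts $b$,
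so (c) would require $1>\omega(5)$.
Hence the $F$-special elements have orders $1$, $3$ and $5$.
Their characteristic polynomials on $V$ are
$$(x+1)^8,\qquad(x^2+x+1)^4,\qquad(x^4+x^3+x^2+x+1)^2,$$
and (JF3) holds.

For the same reasons, the only $F$-special subgroup of order divisible by $3$ is $\langle a\rangle$.
All the others lie in $H$.
For $0\neq u\in A$, the subspace $u\otimes B$ is an isotropic $H$-submodule of dimension $4$.
If $L\subseteq B$ is spanned by $(1,1,0,0,0)$ and $(0,0,1,1,0)$,
then $A\otimes L$ is an isotropic $\langle a\rangle$-submodule of dimension $4$.
So (JF2) holds.
\end{proof}

Theorem A does detect this module: $g^t=g^{-8}$, so $g$ is $\mathbb F_2$-real, and its trace is $1$.

The gap in~\cite{JF} is in the proof of Lemma 4.9, which claims that
a minimal counterexample has Sylow $2$-subgroups of order $2$.
There a simple $FM$-module $U$ is inferred to have multiplicity $1$ in an induced module $W^M$
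because $\Hom_{FM}(U,W^M)\cong\End_{FN}(W)$ is a field.
The multiplicity is in fact the dimension of that field over $\End_{FM}(U)$.
In our example $N=\langle g\rangle$, $M=\langle g,t^2\rangle$, and $U$ is $W$ regarded as an $FM$-module.
Since $g^{t^2}=g^4$, the two fields are $\mathbb F_{16}$ and $\mathbb F_4$, and $W^M\cong U\oplus U$.

The second example shows that the failure occurs over every $F$.

\begin{thm}
Let $q=|F|$ be any power of $2$, and put $n=(q+1)(q^2+1)$. Then Assertion~\ref{JF} fails for
$$G=\langle g,t\mid g^n=t^4=1,\ g^t=g^{-q}\rangle.$$
\end{thm}
\begin{proof}
As $n$ divides $q^4-1$, we have $G\cong C_n\rtimes C_4$, and $g$ is $F$-real.
Suppose that $g$ is $F$-special.
By Lemma~\ref{compare}(1), there are $j,k\geq0$ with
$(-q)^k\equiv-q^j$ and $q^{2j}\equiv1$ modulo $n$.
The second congruence, read modulo $q^2+1$, shows that $j$ is even.
The first then gives $1\equiv-1\pmod{q+1}$, which is impossible.
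Now apply Theorem D.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}
Jin and Fan give three applications of their criterion.
The one on real Brauer characters~\cite[Theorem 6.2]{JF} uses it only over a field
that splits all subgroups, where it is valid by the results of Section 4.
The other two need to be modified.

\subsection{Self-dual codes}
A \emph{self-dual code} is a subspace $C=C^\bot$ of $F^n$, for the standard scalar product.
The following replaces the existence criterion in~\cite[Theorem 6.4]{JF}.

\begin{thm}
A group $G\leq S_n$ leaves some self-dual code in $F^n$ invariant
if and only if each $F$-real element of $G$ fixes an even number of points.
\end{thm}
\begin{proof}
Such a code exists exactly when the permutation module $F^n$ is hyperbolic.
The trace of a permutation on $F^n$ is its number of fixed points modulo $2$.
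Apply Theorem A.
\end{proof}

For instance, let the group of Theorem~\ref{ex60} act on $24=15+5+3+1$ points:
the product of its two given sets, each of these sets, and one fixed point.
The $\mathbb F_2$-special elements have cycle types $1^{24}$, $1^63^6$ and $1^45^4$,
so they satisfy the condition of~\cite[Theorem 6.4]{JF}.
But $g$ fixes exactly one point, so no self-dual binary code is invariant.

\subsection{Witt groups}
In characteristic $2$, symmetric modules $V$ and $V'$ are \emph{Witt equivalent}
when their orthogonal sum is hyperbolic.
The following replaces~\cite[Theorem 6.5]{JF}; it includes the case of symplectic modules.

\begin{thm}
Two symmetric $FG$-modules are Witt equivalent if and only if
their traces agree at every $F$-real element of $G$.
\end{thm}
\begin{proof}
The orthogonal sum of $V$ and $V'$ has trace function $\chi_V+\chi_{V'}=\chi_V-\chi_{V'}$.
Apply Theorem A.
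\end{proof}

\begin{thebibliography}{9}
\bibitem{D} E.~C. Dade, Monomial characters and normal subgroups,
\emph{Math. Z.} 178 (1981), 401--420.

\bibitem{GM1} R. Gow and J. Murray, Quadratic principal indecomposable modules
and strongly real elements of finite groups, arXiv:1803.03182.

\bibitem{GM2} R. Gow and J. Murray, Self-dual modules in characteristic two and normal subgroups,
\emph{J. Algebra} 570 (2021), 119--139.

\bibitem{GN} A. G\"unther and G. Nebe, Automorphisms of doubly-even self-dual binary codes,
arXiv:0810.3787.

\bibitem{I} I.~M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem{JF} P. Jin and Y. Fan, Hyperbolic modules of finite group algebras
over finite fields of characteristic two, arXiv:1409.3639.

\bibitem{L} M. Loukaki, Hyperbolic modules and cyclic subgroups, arXiv:math/0412384.
\end{thebibliography}
\end{document}
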